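\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\vf}{\varphi}
\newcommand{\la}{\lambda}
\newcommand{\eps}{\varepsilon}
\newcommand{\cN}{\mathcal N}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\ip}[1]{\langle #1\rangle}

\title{Curvelets Compress Rough Wave Propagators\\ at the Optimal Rate}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Cand\`es and Demanet proved that the curvelet matrix of the solution
operator of a smooth symmetric hyperbolic system with constant
multiplicities decays faster than any power. This paper finds the exact
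rate when the coefficients have only $r$ bounded derivatives, for every
real $r\ge2$ and every dimension $n\ge2$.
\begin{itemize}
\item The $k$th largest entry of a row or column is
$O(k^{-1/2-(r-1)/n})$, and $k$ entries per row and column give accuracy
$O(k^{-(r-1)/n})$ in operator norm.
\item The part of a row or column at distance more than $R$ from the
Hamiltonian flows has $\ell^2$ norm $O(R^{-(r-1)})$.
\end{itemize}
There is no logarithmic loss, and each rate is attained. The result is
false for $r<2$, and false for variable multiplicities. As an
application, we obtain $L^p$ estimates with the Seeger--Sogge--Stein
loss for $C^{1,1}$ coefficients, for all $1<p<\infty$ and in all
dimensions.
\end{abstract}

\section{Introduction}

We study the solution operator $E(t):u_0\mapsto u(t,\cdot)$ of the system
\begin{equation}\label{eq:sys}
\frac{\partial u}{\partial t}+\sum_{k=1}^nA_k(x)\frac{\partial u}{\partial x_k}
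+B(x)u=0,\qquad u(0,x)=u_0(x),
\end{equation}
where $x\in\R^n$, $n\ge2$, $u\in\mathbb C^m$, and the $A_k$ are
Hermitian. The main theorem of Cand\`es and Demanet \cite{CD} says that
the curvelet matrix of $E(t)$ is concentrated along finitely many shifted
diagonals, with decay of every polynomial order, if the coefficients are
$C^\infty$ and the multiplicities are constant. We determine how much
decay a given amount of smoothness provides.

For $\rho=l+\theta$, with $l\ge0$ an integer and $0<\theta\le1$, let
$W^{\rho,\infty}$ be the space of functions whose derivatives of order at
most $l$ are bounded and $\theta$-H\"older. Thus $W^{2,\infty}=C^{1,1}$.
Our hypothesis is the following.
\begin{quote}
$(H_r)$\quad $A_k\in W^{r,\infty}$ and $B\in W^{r-1,\infty}$. For
$\xi\ne0$, the distinct eigenvalues $\tau_1<\dots<\tau_{m'}$ of
$A(x,\xi)=\sum_kA_k(x)\xi_k$ have constant multiplicities, and
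$\tau_{\nu+1}-\tau_\nu\ge c|\xi|$ for some $c>0$.
\end{quote}
The uniform gap is also used, implicitly, in \cite[Section 4]{CD}. The
adjoint $E(t)^*$ is the propagator at time $-t$ of the system in which
$\sum_k\partial_kA_k-B^*$ replaces $B$, and this system again obeys
$(H_r)$. If $g\in W^{r,\infty}$ is a real symmetric, uniformly positive
matrix, then
\begin{equation}\label{eq:acoustic}
\partial_tv=\nabla\cdot(g^{1/2}w),\qquad\partial_tw=g^{1/2}\nabla v
\end{equation}
obeys $(H_r)$, and one entry of its propagator is $\cos(t\sqrt L)$, where
$L=-\nabla\cdot g\nabla$.

\subsection{Curvelets and Geometrical Optics}

A curvelet $\vf_\mu$ has a frequency $\la=2^j$, $j\ge0$, and a phase-space
location $z_\mu=(x_\mu,e_\mu)\in\R^n\times S^{n-1}$. For arbitrary pairs
$\mu=(j,z)$ and $\mu'=(j',z')$, put
\begin{align*}
d(z,z')&=|e-e'|^2+|x-x'|^2+|e\cdot(x-x')|,\\
\omega(\mu,\mu')&=2^{|j-j'|}\bigl(1+2^{\min(j,j')}d(z,z')\bigr).
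\end{align*}
The eigenvalue $\tau=\tau_\nu$ generates a flow $\Phi_t^\nu$ by
\begin{equation}\label{eq:flow}
\dot x=\tau_\xi(x,e),\qquad
\dot e=-\tau_x(x,e)+(e\cdot\tau_x(x,e))\,e.
\end{equation}
Write $\mu_\nu(t)=(j,\Phi_t^\nu z_\mu)$. The distance to the shifted
diagonals is
\[
\omega_t(\mu,\mu')=\min_\nu\omega(\mu,\mu'_\nu(t)).
\]
Throughout, $C_t$ denotes a quantity of the form $Ce^{C|t|}$, where $C$
depends only on the frame and on the data in $(H_r)$. In \cite{CD},
opposite directions are identified and the scale also moves with the
flow. The distance used there is at most $C_t$ times ours.

\subsection{Curvelets and Rough Hyperbolic Systems}

The curvelet matrix $[T]$ of an operator $T$ has the $m\times m$ blocks
$\ip{T\vf_{\mu'},\vf_\mu}$ as entries. We write $E=[E(t)]$. An unlabelled
operator norm is taken on $\ell^2$ or $L^2$. For a sequence $a$, let
$|a|_{(k)}$ be the size of its $k$th largest entry, and let
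$\eps_k(a)=(\sum_{i>k}|a|_{(i)}^2)^{1/2}$ be the error of best $k$-term
approximation.

\begin{theorem}\label{teo:main}
Assume $(H_r)$ with $r\ge2$. For all $t\in\R$ and $R>0$ there is a matrix
$E_R$, supported in $\{\omega_t\le R\}$ and with at most $C_tR^n$ nonzero
entries in each row and column, such that
\begin{equation}\label{eq:main}
\|E-E_R\|\le C_t\,R^{-(r-1)}.
\end{equation}
In particular:
\begin{itemize}
\item \emph{Sparsity.} Every row and every column $a$ of $E$ satisfies
\begin{equation}\label{eq:sparse}
\eps_k(a)\le C_t\,k^{-\frac{r-1}n},\qquad
|a|_{(k)}\le C_t\,k^{-\frac12-\frac{r-1}n}.
\end{equation}
\item \emph{Organization.} Along every row and every column,
\begin{equation}\label{eq:org}
\Bigl(\sum_{\omega_t>R}|E(\mu,\mu')|^2\Bigr)^{1/2}\le C_t\,R^{-(r-1)},
\end{equation}
and hence $|E(\mu,\mu')|\le C_t\,\omega_t(\mu,\mu')^{-(r-1)}$.
\end{itemize}
\end{theorem}

Theorem 1.1 of \cite{CD}, with its exponential dependence on time, is the
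case where $(H_r)$ holds for every $r$.

\begin{corollary}\label{teo:cor}
Under the same hypotheses, for each $k\ge1$ some matrix with at most $k$
nonzero entries per row and column is within $C_tk^{-(r-1)/n}$ of $E$ in
operator norm. Moreover, $E$ is bounded on $\ell^p$, $0<p\le\infty$,
whenever $n|1/p-1/2|<r-1$.
\end{corollary}

The next theorem shows that the rates, the range of $r$, and the
multiplicity hypothesis are all needed. Its first three parts concern the
scalar equation
\begin{equation}\label{eq:transport}
\partial_tu+\beta(x)\,\partial_1u=0,\qquad\beta\text{ real}.
\end{equation}

\begin{theorem}\label{teo:sharp}
Fix $n\ge2$ and $t>0$.
\begin{enumerate}
\item For each $r\ge2$ there are $\beta\in W^{r,\infty}$ and $c>0$ with
the following two properties. For every large $k$, some row of $E$ has
$\eps_k(a)\ge ck^{-(r-1)/n}$. There are entries with $j$, $j'$ and
$\omega_t$ arbitrarily large and $|E(\mu,\mu')|\ge c\,\omega_t^{-(r-1)}$.
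\item Replace curvelets by any Parseval frame that contains a nonzero
Schwartz function. The lower bound on $\eps_k(a)$ persists, with $\beta$
depending on $k$ but bounded in $W^{r,\infty}$.
\item There is $\beta\in\bigcap_{r<2}W^{r,\infty}$ for which a sequence of
columns of $E$ tends to zero in $\ell^\infty$ and is bounded below in
$\ell^2$.
\item There is a $2\times2$ system \eqref{eq:sys} with constant
coefficients and variable multiplicities whose columns are unbounded in
$\ell^p$ for every $p<1$.
\end{enumerate}
\end{theorem}

Thus no right-hand side in Theorem \ref{teo:main} can be replaced by a
quantity of smaller order. Applied to \eqref{eq:transport} or its
adjoint, part 1 also shows that $\ell^p$ boundedness can fail whenever
$n|1/p-1/2|>r-1$.

\subsection{Strategy}

With rough coefficients, $E(t)$ is not a classical Fourier integral
operator. The usual remedy is to truncate the coefficients at frequency
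$\la^{1/2}$ and to treat the rest as a perturbation. Two difficulties
stand between this and a sharp result. First, the perturbation moves
energy between the flows at each step of the iteration. Second, its
entries decay too slowly to be summed in absolute value.
\begin{itemize}
\item We separate the flows \emph{before} truncating, by paradifferential
calculus. The error gains $r-1$ derivatives, which is exactly enough.
\item We truncate at frequency $(R\la)^{1/2}$ for all $R$ at once, and
measure decay by the operator-norm distance to band matrices. This
measure loses no exponent under products.
\end{itemize}

\subsection{Inspiration and Relation to Other Work}

The pseudo-distance, the parametrix made of rigidly moving curvelets, and
its correction by a Volterra series are due to Smith \cite{Sm98}, who
used them for scalar wave equations with $C^{1,1}$ coefficients. Geba and
Tataru \cite{GT} proved phase-space kernel bounds for the equation with
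truncated coefficients. The closest work on curvelet decay is that of
Andersson, de Hoop, Smith and Uhlmann \cite{AHSU} and of de Hoop, Holman,
Smith and Uhlmann \cite{HHSU}. They develop Smith's scheme for evolution
equations of limited smoothness, and \cite{HHSU} estimates the spreading
of curvelets. Weighted phase-space estimates also appear in \cite{Sm14}.
To our knowledge, the sharp rates of Theorem \ref{teo:main} have not been
obtained before. The threshold $C^{1,1}$ is familiar from counterexamples
to Strichartz estimates \cite{SS}.

Our decoupling is a version of that in \cite{Tay,CD}, carried out in
Bony's calculus \cite{Bony,Met}. Approximation by sparse or band matrices
is an established way to measure decay \cite{CDD,GK}. The proof of part 2
of Theorem \ref{teo:sharp} is a hypercube argument of the kind used in
\cite{Don}.

\subsection{Significance}

Put $\alpha_p=(n-1)|1/p-1/2|$. Seeger, Sogge and Stein \cite{SSS} showed
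that smooth wave propagators lose $\alpha_p$ derivatives in $L^p$, which
is sharp already for the flat wave equation. Hassell and Rozendaal
\cite{HR} extended this to scalar wave equations with $W^{r,\infty}$
coefficients, $r\ge2$, under the condition $\alpha_p<r-1$. Liu, Rozendaal
and Song \cite{LRS} treated the endpoints $p=1,\infty$ under the same
condition, which then reads $r>(n+1)/2$. The condition also appears in
the recent work \cite{RS}. Theorem \ref{teo:main} gives the sharp loss
without it. Below, $h^1$ is the local Hardy space and
$H^{s,p}=\ip D^{-s}L^p$.

\begin{theorem}\label{teo:Lp}
Assume $(H_2)$. In every dimension, the following maps have norm at most
$C_t$, with $C$ depending also on $p$:
\begin{gather*}
E(t)\ip D^{-(n-1)/2}:h^1\to L^1,\\
E(t):H^{\alpha_p,p}\to L^p\quad(1<p\le2),\qquad
E(t):L^p\to H^{-\alpha_p,p}\quad(2\le p<\infty).
\end{gather*}
By \eqref{eq:acoustic}, the same holds for $\cos(t\sqrt L)$ when
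$g\in C^{1,1}$.
\end{theorem}

\subsection{Contents}

Section 2 sets up curvelets and band matrices, and Section 3 explains the
exponent. Section 4 reduces Theorem \ref{teo:main} to a statement about
one-way propagators, which is proved in Section 5. Sections 6 and 7 prove
Theorems \ref{teo:sharp} and \ref{teo:Lp}. Section 8 discusses the scope
of the results, and Section 9 proves the geometric estimates.

From now on $\sigma=r-1$. We take $t\ge0$, as we may after changing the
signs of $A_k$ and $B$.

\section{Curvelets}

\subsection{Definition}

We use only the following properties of the frame. They hold for the
complex curvelets of \cite[Section 2]{CD} and for their analogues in
$\R^n$. Coarse-scale elements are given $j=0$ and an arbitrary direction.
\begin{enumerate}
\item[(C1)] $\sum_\mu|\ip{f,\vf_\mu}|^2=\|f\|_2^2$. Hence
$[TT']=[T][T']$ and $\|[T]\|=\|T\|$.
\item[(C2)] $\vf_\mu(y)=\la^{(n+1)/4}\phi_\mu(P_\mu(y-x_\mu))$, where the
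$\phi_\mu$ form a bounded set of Schwartz functions, and $P_\mu$ dilates
by $\la$ along $e_\mu$ and by $\la^{1/2}$ on $e_\mu^\perp$. On the support
of $\hat\vf_\mu$ we have $\ip\xi\asymp\la$ and $|\xi|-e_\mu\cdot\xi\le C$.
\item[(C3)] For all $z$ and $\ell>0$, at most $C(1+\la\ell)^n$ indices of
frequency $\la$ satisfy $d(z_\mu,z)\le\ell$.
\end{enumerate}
The count in (C3) comes from $O((1+\la\ell)^{(n-1)/2})$ directions, each
with $O((1+\la\ell)^{(n+1)/2})$ centers. For the examples only, we use one
more property of these frames.
\begin{enumerate}
\item[(C4)] For each large $\la=2^j$ there is a curvelet $\psi_\la$ located
at $(0,\mathbf e_1)$ with
$|\hat\psi_\la(\la\mathbf e_1)|\ge c\la^{-(n+1)/4}$, and its translates by
some lattice belong to the frame.
\end{enumerate}
By (C2), a similar lower bound then holds for $|\xi_1-\la|\le c\la$,
$|\xi'|\le c\la^{1/2}$, where $\xi=(\xi_1,\xi')$.

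\subsection{Properties}

Fix one flow, drop the index $\nu$, and put
\[
\Omega_t(\mu,\mu')=2^{|j-j'|}\,\omega(\mu,\mu'(t)).
\]
The extra factor removes a logarithm from the count below. The following
is proved in the Appendix.

\begin{proposition}\label{teo:geom}\leavevmode
\begin{enumerate}
\item $d(z,z')\asymp d(z',z)$ and $d(z,z'')\le C(d(z,z')+d(z',z''))$.
\item $d(\Phi_sz,\Phi_sz')\le e^{C|s|}d(z,z')$ for all real $s$.
\item The set $\{\Omega_t\le R\}$ has at most $C_tR^n$ elements in each row
and column.
\end{enumerate}
\end{proposition}

\subsection{Curvelet Molecules}

For $z=(x,e)$, write $\delta(z,y)=|y-x|^2+|e\cdot(y-x)|$. Our molecules
have the spatial envelope of a curvelet, but a wider angular aperture.

\begin{definition}
Let $R\ge1$ and $\la=2^j$. A scalar or matrix function $f$ is an
\emph{$R$-molecule at $(j,z)$} if
\begin{equation}\label{eq:env}
|f(y)|\le C_N\,\la^{(n+1)/4}(1+\la\delta(z,y))^{-N}\quad\text{for all }N,
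\end{equation}
and if $\ip\xi\asymp\la$ and $|\xi|-e\cdot\xi\le CR$ on the support of
$\hat f$. In a family of molecules, the constants must be independent of
the index, of $R$ and of $t$.
\end{definition}

Since $|\xi|-e\cdot\xi=\frac12|\xi|\,\bigl|\xi/|\xi|-e\bigr|^2$, the aperture
is $O((R/\la)^{1/2})$.

We will verify \eqref{eq:env} as follows. Let $\vf$ be as in (C2), with
location $z=(x,e)$, dilation $P$ and profile $\phi$. For a symbol
$q(y,\xi)$, write $q=O_*(X)$ if every $\zeta$-derivative of $q(y,P\zeta)$,
including that of order zero, is $O(X)$ on the support of $\hat\phi$. Then
\begin{equation}\label{eq:crit}
q=O_*(1+\la\delta(z,y))\quad\Longrightarrow\quad
q(y,D)\vf\text{ obeys \eqref{eq:env}}.
\end{equation}
Indeed, it suffices to integrate by parts in
\[
q(y,D)\vf(y)=(2\pi)^{-n}\la^{(n+1)/4}\int
e^{iP(y-x)\cdot\zeta}q(y,P\zeta)\hat\phi(\zeta)\,d\zeta.
\]

\subsection{Near Orthogonality and Band Matrices}

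\begin{lemma}\label{teo:orth}
Let $f$ be a $1$-molecule at $\mu$ and $g$ an $R$-molecule at $\mu'$. There
are $J$ and $C_1$, depending only on the molecule constants, such that
$\ip{g,f}=0$ if $|j-j'|>J$, and
\[
|\ip{g,f}|\le C_N\,\omega(\mu,\mu')^{-N}\quad\text{if }\
\omega(\mu,\mu')>C_1R.
\]
In all cases $|\ip{g,f}|\le C$.
\end{lemma}

\begin{proof}
We may assume that the Fourier supports meet. Then $\la\asymp\la'$ and
$\la|e-e'|^2\le CR$. For any $y$, put $Y=\la\delta(z,y)+\la\delta(z',y)$.
We have $\la|x-x'|^2\le2Y$ and
\[
\la|e\cdot(x-x')|\le Y+\la|e-e'|\,|y-x'|\le C(R+Y).
\]
So $\omega\le C(R+Y)$. If $\omega>2CR$, it follows that $Y\ge\omega/2C$ for
every $y$, and \eqref{eq:env} gives
\[
|f(y)|\,|g(y)|\le C_N\,\omega^{-N}\la^{(n+1)/2}(1+\la\delta(z,y))^{-n}.
\]
Integrate in $y$. The last assertion is Cauchy--Schwarz.
\end{proof}

Fix $J$ large enough for the finitely many families of molecules used in
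Sections 4 and 5.

\begin{definition}
A matrix $M$ is \emph{$t$-banded with constant $K$} if for each $R>0$ there
is a matrix $M_R$ with $\|M-M_R\|\le KR^{-\sigma}$, supported where
$|j-j'|\le J$ and $\omega(\mu,\mu'(t))\le R$.
\end{definition}

Necessarily $M_R=0$ for $R<1$. Hence $\|M\|\le K$ and $\|M_R\|\le2K$.

\begin{lemma}\label{teo:band}
Suppose that for each $R\ge1$ there are $R$-molecules $f^R_{\mu'}$ at
$\mu'(t)$ whose matrix $M^R=(\ip{f^R_{\mu'},\vf_\mu})$ satisfies
$\|M-M^R\|\le C_tR^{-\sigma}$. Then $M$ is $t$-banded with constant $C_t$.
\end{lemma}

\begin{proof}
By Lemma \ref{teo:orth} and Proposition \ref{teo:geom}(3), the entries of
$M^R$ with $\omega(\mu,\mu'(t))>C_1R$ have absolute row and column sums at
most $C_tR^{-\sigma}$. By Schur's test, deleting them changes $M^R$ by at
most $C_tR^{-\sigma}$ in norm. This gives the approximations of width at
least $C_1$. Schur's test also gives $\|M^1\|\le C_t$, so $\|M\|\le C_t$,
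and the zero matrix serves for smaller widths.
\end{proof}

In particular, by (C1), $1$-molecules $f_\mu$ at $\mu$ satisfy
\begin{equation}\label{eq:bessel}
\Bigl\|\sum_\mu c_\mu f_\mu\Bigr\|_2\le C\|c\|_{\ell^2}.
\end{equation}

Let $\mathcal A_t(R)$ be the space of bounded matrices supported in
$\{\Omega_t\le R\}$, and set
\[
|M|_t=\sup_{R>0}R^\sigma\operatorname{dist}(M,\mathcal A_t(R)).
\]
In the weak operator topology, $\mathcal A_t(R)$ is closed and closed norm
balls are compact. So the convex set $\{|M|_t\le1\}$ is weakly closed, and
bounds on $|\cdot|_t$ pass to strong integrals and convergent series.

\begin{lemma}\label{teo:prod}
Let $M_i$ be $t_i$-banded with constant $K_i$, where $t_i\ge0$ and
$t_1+\dots+t_N=t$. Then
\[
|M_1\cdots M_N|_t\le C^Ne^{Ct}K_1\cdots K_N.
\]
\end{lemma}

\begin{proof}
By telescoping, $M_{1,R}\cdots M_{N,R}$ is within
$N2^NK_1\cdots K_NR^{-\sigma}$ of the product. If its $(\mu_0,\mu_N)$ entry
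is nonzero, then $R\ge1$ and there is a chain $\mu_0,\dots,\mu_N$ with
$|j_{i-1}-j_i|\le J$ and
\[
d(z_{i-1},\Phi_{t_i}z_i)\le2^{-j_i}R\le2^{NJ}2^{-\max(j_0,j_N)}R.
\]
Apply $\Phi_{t_1+\dots+t_{i-1}}$ to the $i$th pair. Parts 1 and 2 of
Proposition \ref{teo:geom} then give
$d(z_0,\Phi_tz_N)\le C^Ne^{Ct}2^{-\max(j_0,j_N)}R$. Since
$|j_0-j_N|\le NJ$, the approximating product lies in
$\mathcal A_t(C^Ne^{Ct}R)$. Rescale $R$.
\end{proof}

\section{Heuristics}

This section is not used in the proofs. Consider a curvelet of frequency
$\la$, and let $1\le R\le\la$. To move it a distance $\omega\approx R$ from
its ray, the medium can turn it by the angle $(R/\la)^{1/2}$. This is done
by the component of $A_k$ of frequency $(R\la)^{1/2}$, which has size
$(R\la)^{-r/2}$. Since $A_k$ multiplies a derivative, the deflected wave
has amplitude about
\[
\la(R\la)^{-r/2}=R^{-(r-1)}(R/\la)^{r/2-1}.
\]
For $r\ge2$ this is at most $R^{-(r-1)}$, while for $r<2$ it is unbounded
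in $\la$. About $k=R^n$ curvelets lie within distance $R$, which suggests
the rate $k^{-(r-1)/n}$. Finally, a jump to another flow is a move by
$\omega\approx\la$. The decoupling must therefore be accurate to order
$\la^{-(r-1)}$.

\section{Representation of Rough Hyperbolic Systems}

\subsection{Architecture of the proof}

We will write
\begin{equation}\label{eq:decomp}
E(t)=\sum_\nu T_{p_\nu}U_\nu(t)+S(t),
\end{equation}
where $T_{p_\nu}$ has order zero, $U_\nu(t)$ follows only the $\nu$th flow,
and $S(t)$ gains $\sigma$ derivatives. This section constructs
\eqref{eq:decomp} and compresses $S(t)$. The other terms are compressed by
Theorem \ref{teo:oneway}.

Put $D=-i\nabla$, $h=A(x,\xi)-iB(x)$ and $H=h(x,D)$, so that
$E(t)=e^{-itH}$. The classical energy estimate gives $\|E(t)\|\le C_t$ and
a finite speed of propagation.

\subsection{Paradifferential operators}

Fix a real radial $\chi\in C_c^\infty$, equal to $1$ for $|\xi|\le1$ and to
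$0$ for $|\xi|\ge2$. Let $\Delta_0=\chi(D)$ and
$\Delta_j=\chi(2^{-j}D)-\chi(2^{1-j}D)$ for $j\ge1$. Write
$f_{<b}=\chi(D_x/b)f$, so that
$\|f-f_{<b}\|_\infty\le Cb^{-\rho}\|f\|_{W^{\rho,\infty}}$.

Let $\Gamma^l_\rho$ be the class of matrix symbols, positively homogeneous
of degree $l$ in $\xi$, which together with all their $\xi$-derivatives lie
in $W^{\rho,\infty}_x$ uniformly on $|\xi|=1$. Let $\Sigma^l$ consist of the
finite sums
\[
p=\sum_{0\le k<r}p^{(k)},\qquad p^{(k)}\in\Gamma^{l-k}_{r-k}.
\]
Thus $h\in\Sigma^1$. By the gap condition and the Riesz integral formula,
the spectral projections $\pi_\nu$ of $A(x,\xi)$ lie in $\Gamma^0_r$, and
$\tau_\nu\in\Gamma^1_r$.

For $1\le R\le\infty$, define
\begin{equation}\label{eq:TR}
T^R_p=\sum_{j\ge1}p_{<b_j}(x,D)\Delta_j,\qquad
b_j=\tfrac18\min\bigl(2^j,(2^jR)^{1/2}\bigr).
\end{equation}
The $j$th term moves a frequency $\xi$ by at most $|\xi|/2$, so the terms
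are almost orthogonal. Each can be estimated by an elementary fact: if
$|\partial_\xi^\alpha q|\le X2^{-j|\alpha|}$ for $|\xi|\asymp2^j$ and
$|\alpha|\le n+1$, then
\begin{equation}\label{eq:dyadic}
\|q(x,D)\Delta_j\|\le CX,
\end{equation}
because the kernel is $O(X2^{jn}\ip{2^j(x-y)}^{-n-1})$.

The operator $T_p=T_p^\infty$ is Bony's paradifferential operator. Say that
an operator has \emph{order $l$} if it maps $H^s$ boundedly to $H^{s-l}$ for
all real $s$. We use the following standard results
\cite{Bony}, \cite[Chapters 5--7]{Met}. Let $p\in\Gamma^l_\rho$ and
$q\in\Gamma^{l'}_\rho$, with $\rho>0$.
\begin{itemize}
\item $T_p$ has order $l$.
\item $T_pT_q-\sum_{|\alpha|<\rho}\frac1{\alpha!}
T_{\partial_\xi^\alpha p\,D_x^\alpha q}$ has order $l+l'-\rho$.
\item If $l=1$, $\rho\ge1$, $p$ is Hermitian and $Q$ has order $0$, then
$e^{-it(T_p+Q)}$ is a strongly continuous group on each $H^s$, with norm at
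most $C_se^{C_s|t|}$.
\end{itemize}
For $p\in\Sigma^l$ and $q\in\Sigma^{l'}$, put
\[
p\,\sharp\,q=\sum_{k+k'+|\alpha|<r}\frac1{\alpha!}
\partial_\xi^\alpha p^{(k)}D_x^\alpha q^{(k')}.
\]
Then $T_pT_q-T_{p\sharp q}$ has order $l+l'-r$. To see this, apply the second
result with $\rho=r-k-k'$ when this number is positive, and the first
result otherwise.

\subsection{Decoupling into polarized components}

\begin{lemma}\label{teo:decouple}
There are $p_\nu\in\Sigma^0$ and $h_\nu\in\Sigma^1$ such that
\[
\sum_\nu p_\nu=I,\qquad h_\nu^{(0)}=\tau_\nu I,\qquad
h\,\sharp\,p_\nu=p_\nu\,\sharp\,h_\nu.
\]
\end{lemma}

\begin{proof}
Take $p_\nu^{(0)}=\pi_\nu$. For $1\le k<r$, the terms of degree $1-k$ in the
last equation read
\[
(A-\tau_\nu)p_\nu^{(k)}-\pi_\nu h_\nu^{(k)}=g_\nu,
\]
where $g_\nu\in\Gamma^{1-k}_{r-k}$ is determined by the earlier terms. Set
\begin{gather*}
q_\nu=\sum_{\nu'\ne\nu}(\tau_{\nu'}-\tau_\nu)^{-1}\pi_{\nu'}g_\nu,\\
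p_\nu^{(k)}=q_\nu-\pi_\nu\sum_{\nu'}q_{\nu'},\qquad h_\nu^{(k)}=-g_\nu.
\end{gather*}
The equation holds since $(A-\tau_\nu)q_\nu=(I-\pi_\nu)g_\nu$ and
$(A-\tau_\nu)\pi_\nu=0$. Also $p_\nu^{(k)}\in\Gamma^{-k}_{r-k}$ and
$\sum_\nu p_\nu^{(k)}=0$.
\end{proof}

Define $U_\nu(t)=e^{-itT_{h_\nu}}$, and define $S(t)$ by \eqref{eq:decomp}.
Put
\[
\tilde E(t)=e^{-itT_h},\qquad V=H-T_h,\qquad
G_\nu=T_hT_{p_\nu}-T_{p_\nu}T_{h_\nu}.
\]
By the lemma, $G_\nu$ has order $-\sigma$ and $\sum_\nu T_{p_\nu}=I-\Delta_0$.
We check below that $V$ is bounded on $L^2$. Duhamel's formula gives
\begin{align}
S(t)&=E(t)-\tilde E(t)+\tilde E(t)\Delta_0
-i\sum_\nu\int_0^t\tilde E(t-s)G_\nu U_\nu(s)\,ds,\label{eq:duh1}\\
E(t)-\tilde E(t)&=-i\int_0^t\tilde E(t-s)VE(s)\,ds
=-i\int_0^tE(t-s)V\tilde E(s)\,ds.\label{eq:duh2}
\end{align}

\subsection{Sparsity of the remainder}

We measure smoothing by the norm
\[
\|G\|_{\cN}=\sup_j2^{j\sigma}\|\Delta_jG\|+\sup_j2^{j\sigma}\|G\Delta_j\|.
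\]
It is finite for operators of order $-\sigma$. If $Q$ has order $0$, then
$\|\Delta_jQ\Delta_{j'}\|\le C2^{-(\sigma+1)|j-j'|}$. Hence multiplication by
$Q$, on either side, is bounded for each of the two suprema. Fix an integer
$N>\sigma+n/2$, and put
\[
w_y(x)=\ip{x-y}^{2N},\qquad G^y=w_yGw_y^{-1}.
\]

\begin{lemma}\label{teo:weight}
$\|S(t)^y\|_{\cN}\le C_t$, uniformly in $y\in\R^n$.
\end{lemma}

\begin{proof}
We first show that $\|V\|_{\cN}<\infty$. Write $V=\sum_{i\ge0}V_i$, with
$V_0=H\Delta_0$ and $V_i=(h-h_{<2^{i-3}})(x,D)\Delta_i$ for $i\ge1$. Then
$\|V_i\|\le C2^{-i\sigma}$. This bounds $V\Delta_j$, and also
$\Delta_j\sum_{i>j-5}V_i$. For $j\ge5$, comparing Fourier supports gives
\[
\Delta_j\sum_{i\le j-5}V_i=\Delta_jH\chi(2^{5-j}D)
=\Delta_j(h-h_{<2^{j-5}})(x,D)\chi(2^{5-j}D),
\]
which also has norm $O(2^{-j\sigma})$.

Next we insert the weight. Let $\ad^\alpha G$ be the iterated commutator
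with the coordinate functions, whose kernel is $(x-x')^\alpha G(x,x')$.
Taylor's formula for the polynomial $w_y$ gives
\begin{equation}\label{eq:ad}
G^y=\sum_{|\alpha|\le2N}\frac1{\alpha!}(\ad^\alpha G)\,
\frac{\partial^\alpha w_y}{w_y}.
\end{equation}
The last factor is a multiplication operator of order $0$, uniformly in
$y$. The commutators differentiate the symbol in $\xi$, so the argument for
\eqref{eq:dyadic} shows that $\ad^\alpha T_p$ has order $l-|\alpha|$ if
$p\in\Sigma^l$. Thus $T_h^y-T_h$ and $T_{h_\nu}^y-T_{h_\nu}$ have order $0$.
Also $H^y-H$ is bounded on $L^2$. By the energy estimates, $\tilde E(t)^y$
and $U_\nu(t)^y$ have order $0$ and $E(t)^y$ is bounded on $L^2$, all with
bounds $C_t$.

Now let $G$ be one of $V$, $G_\nu$, $\Delta_0$. For $|\alpha|\ge2$, the
operator $\ad^\alpha G$ has order $1-|\alpha|$, by the Leibniz rule and
because $\ad^\alpha H=0$. So $\|\ad^\alpha G\|_{\cN}$ is finite for
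$\alpha=0$ and for $|\alpha|\ge r$. To reach the other $\alpha$, take Schwartz
functions $u,v$ of unit $L^2$ norm and consider
\[
F(\theta)=2^{j\sigma}\ip{\Delta_je^{i\theta\cdot x}Ge^{-i\theta\cdot x}u,v},
\qquad|\theta|\le1.
\]
Applying $\partial_\theta^\alpha$ replaces $G$ by $i^{|\alpha|}\ad^\alpha G$.
So $F$ and its derivatives of order $\lceil r\rceil$ are bounded uniformly
in $j,u,v$. The intermediate derivatives are then bounded too. Evaluate at
$\theta=0$, and argue in the same way with $\Delta_j$ on the right. This
shows that $\|\ad^\alpha G\|_{\cN}<\infty$ for all $\alpha$, and
\eqref{eq:ad} gives $\|G^y\|_{\cN}\le C$.

Finally, conjugate \eqref{eq:duh1} and \eqref{eq:duh2} by $w_y$. In
\eqref{eq:duh2}, use the first integral when $\Delta_j$ is on the left and
the second when it is on the right.
\end{proof}

\begin{lemma}\label{teo:rem}
For each $R>0$ there is a matrix $S_R$, supported in $\{\omega_t\le C_tR\}$
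and with at most $CR^n$ nonzero entries per row and column, such that
$\|[S(t)]-S_R\|\le C_tR^{-\sigma}$.
\end{lemma}

\begin{proof}
For $\kappa,\kappa'\in\Z^n$, let $S_{i,\kappa,\kappa'}$ be the part of
$[S(t)]$ where $\max(j,j')=i$, $x_\mu\in\kappa+[0,1)^n$ and
$x_{\mu'}\in\kappa'+[0,1)^n$. We claim that
\begin{equation}\label{eq:block}
\|S_{i,\kappa,\kappa'}\|\le C_t2^{-i\sigma}\ip{\kappa-\kappa'}^{-2N}.
\end{equation}
Let $u=\sum c_\mu\vf_\mu$ and $u'=\sum c'_\mu\vf_\mu$, where $c,c'$ are unit
vectors of $\ell^2$ supported over the two cubes. For $x_\mu$ in the first
cube, the $w_\kappa\vf_\mu$ are $1$-molecules, since multiplication by a
polynomial does not enlarge the Fourier support. By \eqref{eq:bessel},
$v=w_\kappa u$ is bounded in $L^2$, and so is $v'=w_{\kappa'}u'$. Now
\[
\ip{S(t)u',u}=\ip{(w_\kappa w_{\kappa'})^{-1}S(t)^{\kappa'}v',v}.
\]
The function $(w_\kappa w_{\kappa'})^{-1}$ and each of its derivatives is
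$O(\ip{\kappa-\kappa'}^{-2N})$. If $c$ or $c'$ is supported at scale $i$,
then $v$ or $v'$ has its spectrum in $\ip\xi\asymp2^i$. Lemma
\ref{teo:weight}, applied to the two parts $j=i\ge j'$ and $j'=i>j$, gives
\eqref{eq:block}.

Let $S_R$ be the sum of the blocks with $2^i\le R$ and
$|\kappa-\kappa'|^2\le2^{-i}R$. By Schur's test in $\kappa,\kappa'$, the error
is at most
\[
C_t\sum_{2^i>R}2^{-i\sigma}
+C_t\sum_{2^i\le R}2^{-i\sigma}(2^{-i}R)^{n/2-N}\le C_tR^{-\sigma}.
\]
By (C3), a unit cube carries $O(2^{jn})$ indices of scale $j$. So a row or
column of $S_R$ has at most
$C\sum_{2^j\le R}2^{jn}(2^{-j}R)^{n/2}\le CR^n$ nonzero entries. Rays have
bounded speed, so these entries satisfy
$\omega_t\le C2^i(1+t^2+|\kappa-\kappa'|^2)\le C_tR$.
\end{proof}

\subsection{Proof of Theorem \ref{teo:main} and Corollary \ref{teo:cor}}

By Theorem \ref{teo:oneway} below, $[T_{p_\nu}U_\nu(t)]$ is within
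$C_tR^{-\sigma}$ of a matrix supported in the set $\{\Omega_t\le R\}$ of the
$\nu$th flow. This set lies in $\{\omega_t\le R\}$, and it has at most
$C_tR^n$ elements per row and column by Proposition \ref{teo:geom}. Add these
matrices and $S_{R/C_t}$ to obtain $E_R$. This proves \eqref{eq:main}.

Each row and column of $E-E_R$ has $\ell^2$ norm at most $C_tR^{-\sigma}$,
which gives \eqref{eq:org}. Choosing $C_tR^n=k$ gives the bound on
$\eps_k(a)$ and the first assertion of the corollary. The rest of
\eqref{eq:sparse} follows from $k^{1/2}|a|_{(2k)}\le\eps_k(a)$ and
$\|E\|\le C_t$.

Since $E_{1/2}=0$, we have
\begin{equation}\label{eq:series}
E=\sum_{i\ge0}E^{(i)},\qquad E^{(i)}=E_{2^i}-E_{2^{i-1}},\qquad
\|E^{(i)}\|\le C_t2^{-i\sigma}.
\end{equation}
The norm of $E^{(i)}$ on $\ell^p$ is at most
$C_t2^{-i\sigma}2^{in|1/p-1/2|}$. This follows from H\"older's inequality on
columns for $p\le1$ and on rows for $p=\infty$, and by interpolation with
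$p=2$ otherwise. The series converges geometrically when
$n|1/p-1/2|<\sigma$. \qed

\section{Representation of One-Way Propagators}

\subsection{Main result}

Fix $\nu$ and write $\tau=\tau_\nu$ and $U=U_\nu$.

\begin{theorem}\label{teo:oneway}
For every $p\in\Sigma^0$ we have $|[T_pU(t)]|_t\le C_t$.
\end{theorem}

Following \cite{Sm98}, we move each curvelet rigidly. Let
$(x(t),e(t))=\Phi_tz_\mu$ and $g(t)=\tau_x(x(t),e(t))$. Define rotations by
\[
\dot\Theta=Z\Theta,\qquad\Theta(0)=I,\qquad Z=eg^T-ge^T.
\]
Since $Ze=\dot e$, we have $\Theta(t)e_\mu=e(t)$. Put
\[
\vf_\mu^t(y)=\vf_\mu\bigl(x_\mu+\Theta(t)^T(y-x(t))\bigr).
\]
These functions obey (C2) at $\mu(t)$, uniformly in $t$. The theorem rests
on two lemmas.

\begin{lemma}\label{teo:trunc}
If $p\in\Sigma^l$, $l\in\{0,1\}$, and $R\ge1$, then
$\|T_p-T_p^R\|\le CR^{-\sigma}$.
\end{lemma}

\begin{lemma}\label{teo:mol}
Let $p\in\Sigma^0$ and $1\le R<\infty$. Then the $T_p^R\vf_\mu$ are
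$R$-molecules at $\mu$, and the $(\partial_t+iT^R_{h_\nu})\vf_\mu^t$ are
$R$-molecules at $\mu(t)$.
\end{lemma}

\subsection{Proof of Lemma \ref{teo:trunc}}

Only the terms with $2^j>R$ in \eqref{eq:TR} contribute. By
\eqref{eq:dyadic}, the contribution of $p^{(k)}$ to the $j$th term has norm
at most
\[
C2^{j(l-k)}(2^jR)^{-(r-k)/2}=CR^{l-r}(2^{-j}R)^{(r+k)/2-l}\le CR^{-\sigma}.
\]
Here we used $r\ge2$. By almost orthogonality, the sum over $j$ obeys the
same bound. \qed

\subsection{Proof of Lemma \ref{teo:mol}}

The operators \eqref{eq:TR} move a frequency $\xi$ with $\ip\xi\asymp\la$ by
at most $\min(|\xi|/2,C(R\la)^{1/2})$. They therefore preserve its order of
magnitude and turn it by $O((R/\la)^{1/2})$. With $v=y-x(t)$, we have
\[
\partial_t\vf_\mu^t=-(\dot x+Zv)\cdot\nabla\vf_\mu^t,
\]
and this operation does not enlarge the Fourier support. The support
conditions follow.

It remains to check \eqref{eq:env}, for which we use \eqref{eq:crit}. The
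symbol of $T_p^R$ is $O_*(1)$, and so are the symbols coming from
$h_\nu^{(k)}$, $k\ge1$. Let $\tilde\tau$ be the symbol of $T^R_\tau$. Then
$(\partial_t+iT^R_\tau)\vf_\mu^t=iq(y,D)\vf_\mu^t$, where
\[
q=\tilde\tau(y,\xi)-\tau_\xi(x,e)\cdot\xi-(g\cdot v)(e\cdot\xi)
+(e\cdot v)(g\cdot\xi).
\]
For bounded $\la$ we have $q=O_*(1+|v|)$, which suffices. For large $\la$,
write
\begin{align*}
q={}&[\tilde\tau(y,\xi)-\tau(y,\xi)]
+[\tau(y,\xi)-\tau(x,\xi)-v\cdot\tau_x(x,\xi)]\\
&+[\tau(x,\xi)-\tau_\xi(x,e)\cdot\xi]
+v\cdot[\tau_x(x,\xi)-(e\cdot\xi)g]+(e\cdot v)(g\cdot\xi).
\end{align*}
Since $\tau\in\Gamma^1_2$ and $b_j\ge2^{j/2}/8$, the first term is $O_*(1)$
and the second is $O_*(\la|v|^2)$. The fifth is $O_*(\la|e\cdot v|)$.

For the other two, let $\xi'$ be the component of $\xi$ orthogonal to $e$.
On the support, $e\cdot\xi\asymp\la$ and $|\xi'|\le C\la^{1/2}$. A smooth
function of degree one that vanishes to order $k$ on the ray through $e$ is,
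near that ray, a sum of monomials of degree $k$ in $\xi'$ times smooth
functions of degree $1-k$. It is therefore $O_*(\la^{1-k/2})$. By
homogeneity, the third bracket vanishes to order $2$ and the fourth to order
$1$. So these terms are $O_*(1)$ and $O_*(\la^{1/2}|v|)$. Altogether
$q=O_*(1+\la|v|^2+\la|e\cdot v|)$, as required. \qed

\subsection{Proof of Theorem \ref{teo:oneway}}

Introduce the matrices
\[
\mathsf W(t)=\bigl(\ip{\vf^t_{\mu'},\vf_\mu}\bigr),\qquad
\mathsf K(t)=\bigl(\ip{(\partial_t+iT_{h_\nu})\vf^t_{\mu'},\vf_\mu}\bigr).
\]
By Lemma \ref{teo:band}, $\mathsf W(t)$ is $t$-banded with constant $C_t$.
Replacing $T_{h_\nu}$ by $T_{h_\nu}^R$ changes $\mathsf K(t)$ by
$i[T^R_{h_\nu}-T_{h_\nu}]\mathsf W(t)$, which has norm at most
$C_tR^{-\sigma}$ by Lemma \ref{teo:trunc}. So Lemmas \ref{teo:mol} and
\ref{teo:band} show that $\mathsf K(t)$ is $t$-banded with constant $C_t$.
In the same way, $[T_p]$ is $0$-banded. The families $\mathsf W$ and
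$\mathsf K$ are locally bounded and have $\ell^2$-continuous columns, so they
are strongly continuous.

Duhamel's formula for $\vf^t_{\mu'}$, together with (C1), gives
\[
[U(t)]=\mathsf W(t)-\int_0^t[U(t-s)]\,\mathsf K(s)\,ds.
\]
Iteration yields the norm-convergent series
\[
[T_pU(t)]=\sum_{k\ge0}(-1)^k\int[T_p]\,\mathsf W(t-s_1-\dots-s_k)\,
\mathsf K(s_k)\cdots\mathsf K(s_1)\,ds.
\]
The integral is over the simplex $s_i\ge0$, $\sum s_i\le t$, of volume
$t^k/k!$. The times in each product add up to $t$, so Lemma \ref{teo:prod}
bounds $|\cdot|_t$ of the integrand by $C^{k+2}e^{Ct}$. Hence
\[
|[T_pU(t)]|_t\le C^2e^{Ct}\sum_{k\ge0}\frac{(Ct)^k}{k!}\le C_t.
\]
This proves the theorem, and completes the proof of Theorem
\ref{teo:main}. \qed

\section{Optimality}

We prove Theorem \ref{teo:sharp}. Constants may now depend on $t$. If $X_s$
is the flow of the vector field $\beta\mathbf e_1$, the propagator of
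\eqref{eq:transport} satisfies
\[
E(t)f=f\circ X_{-t},\qquad
E(t)^*f=(f\circ X_t)\exp\int_0^t(\partial_1\beta)\circ X_s\,ds.
\]

\subsection{The rates are attained}

\emph{Rows, in any frame.} Let $(f_i)$ be a Parseval frame with a nonzero
Schwartz element $f$, and let $Q$ be a ball on which $|f|\asymp1$. Take a
nonzero real $\phi\in C_c^\infty((0,1)^n)$ and signs $s_\kappa=\pm1$. For large
$\la$, put
\[
\beta(x)=\la^{-r}\sum_\kappa s_\kappa\phi(\la x-\kappa),
\]
summing over the $\kappa\in\Z^n$ with $\la^{-1}(\kappa+[0,1]^n)\subset Q$.
These functions are bounded in $W^{r,\infty}$. We have
$X_s(x)=x+O(\la^{-r})$ and $\nabla^2\beta=O(1)$, and also $2\sigma\ge r$.
Hence
\[
E(t)^*f=f+t\la^{-\sigma}g+O_{L^2}(\la^{-r}),\qquad
g=\sum_\kappa s_\kappa g_\kappa,
\]
where $g_\kappa(x)=f(x)(\partial_1\phi)(\la x-\kappa)$. The $g_\kappa$ have
disjoint supports, $\|g_\kappa\|_2^2\asymp\la^{-n}$, and $\|g\|_2\asymp1$.

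Put $\gamma_i=\sum_\kappa|\ip{g_\kappa,f_i}|^2$. Since $\|f_i\|_2\le1$, we have
$\gamma_i\le C\la^{-n}$, while $\sum_i\gamma_i\le C$. For independent random
signs,
\[
\mathbb E\sum_i|\ip{g,f_i}|^4\le3\sum_i\gamma_i^2\le C\la^{-n}.
\]
Fix signs for which the sum obeys this bound. By Cauchy--Schwarz, any $2k$
coefficients of $g$ have energy at most $C(k\la^{-n})^{1/2}$. This is at
most $\frac12\|g\|_2^2$ if $\la^n=C'k$ with $C'$ large.

Let $a$ be the row indexed by $f$, and let $a_0$ be the same row for
$\beta=0$. Up to conjugation, $a-a_0$ is the coefficient sequence of
$E(t)^*f-f$. So for large $k$,
\begin{equation}\label{eq:lower}
\eps_k(a)+\eps_k(a_0)\ge\eps_{2k}(a-a_0)\ge c\la^{-\sigma}-C\la^{-r}
\ge c'k^{-\sigma/n}.
\end{equation}
This proves part 2. For curvelets, take for $f$ one fixed element from (C4).
Then $\eps_k(a_0)$ decays faster than any power, so the lower bound holds
for $a$ itself.

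\medskip\noindent
\emph{Single entries.} Let $\beta=\la^{-r}\chi(x)\cos(K\la x_1)$, with $K$ a
large constant. This is again bounded in $W^{r,\infty}$, and
$X_{-t}(x)=x-(t\beta(x)+O(\la^{1-2r}))\mathbf e_1$. Taylor's formula and (C2)
give
\[
E(t)\psi_\la=\psi_\la-\tfrac t2\la^{-\sigma}(g_++g_-)+O_{L^2}(\la^{-2\sigma}),
\qquad g_\pm=e^{\pm iK\la x_1}\la^{-1}\partial_1\psi_\la.
\]
For $K$ large, $g_-$ is a $1$-molecule of frequency $\la$ at
$(0,-\mathbf e_1)$, and $\|g_-\|_2\asymp1$. By (C1), Lemma \ref{teo:orth} and
(C3), some $\mu$ at bounded distance from that point has
$|\ip{g_-,\vf_\mu}|\ge c$. For large $\la$, the spectrum of $\vf_\mu$ lies in
$\{\xi_1<0\}$, so $\vf_\mu$ is orthogonal to $\psi_\la$ and $g_+$. Thus
$|\ip{E(t)\psi_\la,\vf_\mu}|\ge c\la^{-\sigma}$. The flow moves
$(0,\mathbf e_1)$ by $o(1)$, so this entry has $\omega_t\asymp\la$.

\medskip\noindent
\emph{A single equation.} We now have countably many examples. Each consists
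of a test curvelet and a coefficient supported in a ball of fixed radius.
Both arguments hold, with the same constants, after a translation by a vector
of the lattice in (C4). Choose the translations successively, so far apart
that each test curvelet has $L^2$ norm on the union of the other balls much
smaller than its own lower bound. Let $\beta\in W^{r,\infty}$ be the sum of the
translated coefficients. Its flow preserves each ball and fixes their
complement, so all the lower bounds survive. This proves part 1.

\subsection{Two derivatives are necessary}

Let $\beta=\beta(x_2)$ be compactly supported, smooth away from $0$, and equal
to $x_2^2\log|x_2|$ near $0$. It lies in $W^{r,\infty}$ for every $r<2$. The
function $E(t)\psi_\la=\psi_\la(x_1-t\beta(x_2),x')$ has the same $L^1$, $L^2$
and $L^\infty$ norms as $\psi_\la$. So its column has $\ell^2$ norm $\asymp1$,
and with $\la=2^{j'}$ the entries are $O(2^{-|j-j'|(n+1)/4})$. It suffices to
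show that the entries with $|j-j'|$ bounded tend to zero uniformly.

Undo the shear and set $y=(\la x_1,\la^{1/2}x')$. By (C2), such an entry is at
most
\[
C\int\ip y^{-n-1}\bigl(1+\la|e_\mu\cdot(x+t\beta(x_2)\mathbf e_1-x_\mu)|
\bigr)^{-1}dy.
\]
Write $e_\mu=(e_1,e')$. On any fixed ball in $y$, the second factor is at most
$C(1+|P(y)|)^{-1}$ for large $\la$, where
\[
P(y)=\la^{1/2}e'\cdot y'-\tfrac t2e_1(\log\la)\,y_2^2-\la e_\mu\cdot x_\mu.
\]
Since $|e_\mu|=1$, this polynomial of degree at most two has a nonconstant
term with coefficient at least $c\log\la$ in absolute value. So the part of the
ball where $|P|\le(\log\la)^{1/2}$ has measure $o(1)$, uniformly in $\mu$. The
integral therefore tends to zero uniformly. This proves part 3.

\subsection{Constant multiplicity cannot be dropped}

Consider the system
\[
\partial_tu_1+\partial_2u_1-u_2=0,\qquad\partial_tu_2-\partial_2u_2+u_1=0,
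\]
whose eigenvalues $\pm\xi_2$ cross. The $(1,2)$ entry of $E(t)$ is the Fourier
multiplier $\sin(t\ip{\xi_2})/\ip{\xi_2}$. This is convolution in $x_2$ with the
bounded function $\frac12J_0((t^2-x_2^2)^{1/2})\mathbf 1_{|x_2|<t}$, where
$J_0$ is the Bessel function. Let $g$ be the image of $\psi_\la$. Then
$\|g\|_\infty\le C\la^{(n+1)/4-1/2}$, and $g$ is orthogonal to all curvelets
whose frequency is not comparable to $\la$. So every coefficient of $g$ is
$O(\la^{-1/2})$. On the other hand, (C4) and Plancherel's theorem give
$\|g\|_2^2\ge c\la^{-1/2}$. For $p<1$,
\[
\sum_\mu|\ip{g,\vf_\mu}|^p\ge c\la^{-1/2}\la^{(2-p)/2}=c\la^{(1-p)/2}\to\infty.
\]
This proves part 4. \qed

\section{Sharp $L^p$ Estimates}

We prove Theorem \ref{teo:Lp}. As in \cite{SSS}, the point is that the wave
issued from an atom stays near a set of small measure. Here $\sigma=1$, and we
fix $\gamma=3/4$, so that $1/2<\gamma<\sigma$.

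Let $f$ be an atom of $h^1$ \cite{Gol}. Thus $f$ is supported in a ball of center
$y$ and radius $\eta\le1$, $\|f\|_2\le\eta^{-n/2}$, and $\int f=0$ if $\eta<1$.
Put $g=\ip D^{-(n-1)/2}f$. We will show that $\|E(t)g\|_1\le C_t$. Define
\[
\Lambda_t=\bigcup_\nu\Phi^\nu_t(\{y\}\times S^{n-1}),\qquad
v_t(\mu)=\eta+2^{-j}+\inf_{z\in\Lambda_t}d(z_\mu,z).
\]
Note that $v_0(\mu)=\eta+\la^{-1}+\delta_\mu$, where $\delta_\mu=\delta(z_\mu,y)$.

\subsection{The initial data}

We claim that
\begin{equation}\label{eq:in}
\sum_\mu v_0(\mu)^{2\gamma}|\ip{g,\vf_\mu}|^2\le C\eta^{2\gamma-1}.
\end{equation}
Write $\ip{g,\vf_\mu}=\la^{-(n-1)/2}\ip{f,\tilde\vf_\mu}$. By \eqref{eq:crit},
both $\tilde\vf_\mu$ and $\la^{-1}\nabla\tilde\vf_\mu$ obey \eqref{eq:env}. The
set $\Lambda_0$ is covered by $O(\la^{(n-1)/2})$ balls of $d$-radius $1/\la$.
So, by (C3), the sum of $(1+\la\delta_\mu)^{-n-1}$ over one scale is
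$O(\la^{(n-1)/2})$.

If $\la\eta<1$, the cancellation of $f$ gives
\[
|\ip{f,\tilde\vf_\mu}|\le C_N\,\la\eta\,\la^{(n+1)/4}(1+\la\delta_\mu)^{-N}.
\]
This scale contributes at most $C\eta^{2\gamma-1}(\la\eta)^{3-2\gamma}$.

Let $\la\eta\ge1$. By (C1) and the frequency localization, the indices with
$\delta_\mu\le6\eta$ contribute at most $C\eta^{2\gamma}\la^{1-n}\|f\|_2^2$. For
the others, $\delta(z_\mu,\cdot)\ge\delta_\mu/4$ on the support of $f$. Hence
$|\ip{f,\tilde\vf_\mu}|\le C_N\la^{(n+1)/4}(\la\delta_\mu)^{-N}$, and they
contribute at most $C\la^{1-2\gamma}(\la\eta)^{-n}$. Both quantities are at most
$C\eta^{2\gamma-1}(\la\eta)^{1-n}$. Summing over dyadic $\la$ proves
\eqref{eq:in}.

\subsection{Propagation of the weight}

For each $\nu$,
\[
2^{-j}+d(z_\mu,\Phi_t^\nu z_{\mu'})\le2^{-j'}\omega(\mu,\mu'_\nu(t)).
\]
With Proposition \ref{teo:geom}, this gives
$v_t(\mu)\le C_t\,\omega_t(\mu,\mu')\,v_0(\mu')$. Split the matrix $E^{(i)}$ of
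\eqref{eq:series} into blocks on which $v_t(\mu)\in[2^k,2^{k+1})$ and
$v_0(\mu')\in[2^{k'},2^{k'+1})$. A block vanishes unless $2^{k-k'}\le C_t2^i$.
Blocks with the same value of $k-k'$ have disjoint rows and disjoint columns.
Summing a geometric series in $k-k'$, we find
\[
\|v_t^\gamma E^{(i)}v_0^{-\gamma}\|\le C_t2^{i\gamma}\|E^{(i)}\|
\le C_t2^{i(\gamma-1)}.
\]
This is summable in $i$. By \eqref{eq:in}, the coefficients
$c_\mu=\ip{E(t)g,\vf_\mu}$ obey
\begin{equation}\label{eq:out}
\|v_t^\gamma c\|_{\ell^2}\le C_t\eta^{\gamma-1/2}.
\end{equation}

\subsection{Proof of Theorem \ref{teo:Lp}}

For $\ell=2^k\eta\le1$, $k\ge0$, let $I_\ell=\{\mu:\ell\le v_t(\mu)<2\ell\}$ and
$u_\ell=\sum_{\mu\in I_\ell}c_\mu\vf_\mu$. By Proposition \ref{teo:geom}, the
points $z_\mu$, $\mu\in I_\ell$, are covered by $C\ell^{-(n-1)/2}$ balls of
$d$-radius $C_t\ell$. Therefore
\[
O_\ell=\bigcup_{\mu\in I_\ell}\{x:\delta(z_\mu,x)\le\ell\}
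\]
is covered by as many sets $\{\delta(z,\cdot)\le C_t\ell\}$, each of volume at
most $C_t\ell^{(n+1)/2}$. So $|O_\ell|\le C_t\ell$, and
\[
\|u_\ell\|_{L^1(O_\ell)}\le C_t\ell^{1/2}\|c\mathbf 1_{I_\ell}\|_2.
\]
The frequencies in $I_\ell$ satisfy $\la\ell>1/2$. By (C3), each is shared by at
most $C_t\ell^{-(n-1)/2}(\la\ell)^n$ indices. By \eqref{eq:env}, the $L^1$ norm
of $\vf_\mu$ outside $O_\ell$ is at most $C\la^{-(n+1)/4}(\la\ell)^{-n}$.
Cauchy--Schwarz at each scale then gives
\begin{align*}
\|u_\ell\|_{L^1(O_\ell^c)}&\le C_t\|c\mathbf 1_{I_\ell}\|_2
\sum_{\la\ell>1/2}\ell^{-(n-1)/4}\la^{-(n+1)/4}(\la\ell)^{-n/2}\\
&\le C_t\ell^{1/2}\|c\mathbf 1_{I_\ell}\|_2.
\end{align*}
By \eqref{eq:out},
$\sum_\ell\|u_\ell\|_1\le C_t\sum_\ell(\eta/\ell)^{\gamma-1/2}\le C_t$.

The remaining indices have $v_t\ge1$, so by \eqref{eq:out} their contribution has
$L^2$ norm at most $C_t$. Let $c_0$ bound the speed of propagation. We conclude
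that $E(t)g$ has $L^1$ norm at most $C_t$ on $\{|x-y|\le2+c_0t\}$. For $K\ge2$,
the exponential decay of the Bessel kernel gives
\[
\|E(t)g\|_{L^2(|x-y|\ge K+c_0t)}\le C_t\|g\|_{L^2(|x-y|\ge K)}\le C_tK^{-n}.
\]
Cauchy--Schwarz on dyadic shells now yields $\|E(t)g\|_1\le C_t$.

An $L^2$-bounded operator that maps these atoms into a bounded subset of $L^1$ is
bounded from $h^1$ to $L^1$. Complex interpolation between $\ip D^{-(n-1)/2}h^1$
and $L^2$ gives the spaces $H^{\alpha_p,p}$, $1<p<2$
\cite[Section 2.4.7]{Tri}, and this proves the assertion for $p\le2$. The case
$p\ge2$ follows by duality, since the adjoint system obeys $(H_2)$. \qed

\section{Discussion}

The rates in Theorem \ref{teo:main} are optimal for the class $(H_r)$. We do not
claim that they are optimal for each equation in the class. In particular, the
curvature of the light cone may improve \eqref{eq:sparse} for the scalar wave
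equation.

The matrix $E_R$ is not obtained simply by deleting entries of $E$, since the
construction also modifies the entries it keeps. The estimates \eqref{eq:sparse}
and \eqref{eq:org} concern the entries of $E$ itself.

Theorem \ref{teo:Lp} gives the sharp loss for one pair of Sobolev indices. Within
their range of $p$, the results of \cite{HR,LRS} say more: they allow an interval
of indices, and they show that the Hardy spaces for Fourier integral operators
are preserved. We do not extend those statements.

Finally, \cite[Section 6]{CD} asks about coefficients that are smooth away from a
surface. The coefficient in part 3 of Theorem \ref{teo:sharp} is $C^1$, and smooth
away from a hyperplane. A positive answer must therefore restrict either the
singularity or the rays that run along it.

\section{Appendix}

\begin{proof}[Proof of Proposition \ref{teo:geom}]
Parts 1 and 2 go back to \cite{Sm98}; see also \cite{CD}.

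1. Both assertions follow from the inequality
\[
|e\cdot v|\le|e'\cdot v|+\tfrac12|e-e'|^2+\tfrac12|v|^2,
\]
applied with $v=x-x'$ and with $v=x'-x''$.

2. Consider two trajectories of \eqref{eq:flow}, and put $v=x-x'$. The vector
field is Lipschitz, so the time derivative of $|v|^2+|e-e'|^2$ is $O(d)$. By
Euler's identity and Taylor's formula,
\[
e\cdot\tau_\xi(x,e)=\tau(x,e),\qquad
e\cdot\tau_\xi(x',e')=\tau(x',e)+O(|e-e'|^2).
\]
Therefore
\begin{align*}
\frac d{ds}(e\cdot v)={}&(e\cdot\tau_x(x,e))(e\cdot v)+O(|e-e'|^2)\\
&+[\tau(x,e)-\tau(x',e)-\tau_x(x,e)\cdot v].
\end{align*}
The bracket is $O(|v|^2)$ because $\tau$ is $C^{1,1}$ in $x$. So
$|\dot d|\le Cd$ almost everywhere, and Gronwall's lemma applies.

3. Put $i=|j-j'|$. If $\Omega_t\le R$, then $2^{-i}R\ge1$ and
\[
2^{\max(j,j')}d(z_\mu,\Phi_tz_{\mu'})\le2^{-i}R.
\]
For fixed $\mu'$ and $j$, (C3) leaves at most $C(2^{-i}R)^n$ choices of $\mu$.
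Summing over $j$ gives $CR^n$. For fixed $\mu$, argue in the same way, using
$d(z_{\mu'},\Phi_{-t}z_\mu)\le C_t\,d(z_\mu,\Phi_tz_{\mu'})$.
\end{proof}

\end{document}
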